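\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\def\fg{\mathfrak{g}}
\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\BT{\mathbb{T}}
\def\CA{\mathcal{A}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CR{\mathcal{R}}
\def\CV{\mathcal{V}}
\def\tH{\widetilde{H}}
\def\tp{\widetilde{p}}
\def\cR{\check{R}}
\def\bt{\mathbf{t}}
\def\ph{\varphi}
\def\Sym{\operatorname{Sym}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{Quantum toroidal algebras from the adjoint $R$--matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
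We prove that the quantum toroidal algebra of any affine type other than $A_1^{(1)}$, twisted or untwisted, is the double of a shuffle algebra of tensor-valued rational functions. This shuffle algebra is built from a single $R$--matrix of the horizontal quantum affine algebra, namely that of its adjoint representation. This answers a question of Negu\c{t}, who found such a presentation for $\mathfrak{gl}_n$. We also show that the shuffle algebra is quadratic, and that it is cut out by conditions on two variables at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\fg$ be an affine Kac--Moody algebra with root lattice $Q$. The quantum affine algebra $H=U_q(\fg)$ has an affinization $U=U_q(\dot{\fg})$, called the quantum toroidal algebra. It is graded by $Q\times\BZ$, so there are two ways to cut it in half.

Cutting according to the sign of the $Q$--degree gives the left and right halves. These can be read off from the defining relations, and they are known to be shuffle algebras of Feigin--Odesskii type (\cite{E,FO,HN,N3}). Cutting according to the sign of the $\BZ$--degree gives the top and bottom halves, which are separated by the horizontal subalgebra $H$. The defining relations say little about these two.

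\subsection{} For $\mathfrak{gl}_n$, Negu\c{t} (\cite{N1}) identified the top half with a second kind of shuffle algebra. Its elements are rational functions with values in $\operatorname{End}(V^{\otimes k})$, where $V$ is the vector representation of $H$, and its product is built from the $R$--matrix of $V$. The proof goes through a PBW basis which is particular to type $A$. In the introduction of that paper, he asks whether the double of such a shuffle algebra is related to $U_q(\dot{\fg})$ for other $\fg$, and singles out the affine types other than $A$.

We show that the answer is yes, provided that $\operatorname{End}(V)$ is replaced by a quantum analogue of the adjoint representation.

\subsection{}\label{sub:intro} Let $\fg$ be of type $X_N^{(r)}\neq A_1^{(1)}$, with Dynkin diagram $I$. The \textbf{adjoint representation} $M$ is a $Q$--graded simple $H$--module, whose degree zero part $M_0$ has a basis $\{t_i\}_{i\in I}$ (see Proposition \ref{prop:M}). It is free of finite rank over a ring $\BC[z^{\pm1}]$ of intertwiners. If $\fg$ is the untwisted affinization of a simple Lie algebra $\mathring{\fg}$, the rank is $\dim\mathring{\fg}+1$. This is $n^2$ for $\mathfrak{sl}_n$, as in \cite{N1}. It is $249$ for $E_8$, so in general $M$ does not come from any $\operatorname{End}(V)$.

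Let $\CV_k=M^{\otimes k}\otimes_{\BC[z_1^{\pm1},\dots,z_k^{\pm1}]}\BC(z_1,\dots,z_k)$. There is a unique $H$--linear operator $\cR$ on $\CV_2$ which interchanges $z_1$ with $z_2$ and satisfies:
\begin{equation}\label{eqn:norm}
\cR(t_i\wedge t_j)=-t_i\wedge t_j\qquad\forall\, i,j\in I
\end{equation}
It is a normalization of the usual $R$--matrix of $M$. Its copies $\cR_1,\dots,\cR_{k-1}$ in consecutive tensor factors generate an action $\sigma\mapsto\cR_\sigma$ of the symmetric group $S(k)$ on $\CV_k$. Invariant tensors $A\in\CV_k$ and $A'\in\CV_l$ have a shuffle product:
\begin{equation}\label{eqn:shuffle}
A*A'=\sum_{(k,l)\text{--shuffles }\sigma}\cR_\sigma(A\otimes A')
\end{equation}
Let $\CO_a$ be the ring obtained from $\BC[z_1^{\pm1},\dots,z_k^{\pm1}]$ by inverting all $z_b-\lambda z_{b'}$ with $\lambda\in\BC^*$, $b\neq b'$ and $\{b,b'\}\neq\{a,a+1\}$. The \textbf{shuffle algebra} is $\CA=\bigoplus_{k\geq0}\CA_k$, where $\CA_0=\BC$, $\CA_1=M$ and:
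\begin{equation}\label{eqn:A}
\CA_k=\bigcap_{a=1}^{k-1}\,(1+\cR_a)\left(\CO_a\cdot M^{\otimes k}\right)\ \subset\ \CV_k
\end{equation}
Thus $\CA_k$ consists of the invariant tensors whose poles in any two consecutive variables are those which one $R$--matrix can produce. Finally, let $\tH$ be the extension of $H$ by one Heisenberg algebra (Subsection \ref{sub:L}). It has the role that quantum affine $\mathfrak{gl}_n$ has in type $A$.

\begin{theorem}\label{thm:main}
Let $\fg$ be any affine Kac--Moody algebra other than $A_1^{(1)}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\CA$ is an algebra under \eqref{eqn:shuffle}. It is generated by $M$, and its ideal of relations is generated by the subspace $\tH\cdot\Lambda^2M_0\subset M\otimes M$.
\item There is an isomorphism of algebras, which is the identity on $H$:
$$
U_q(\dot{\fg})\ \cong\ \CA\otimes\tH[\gamma^{\pm1}]\otimes\CA
$$
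where the right-hand side is the double of Definition \ref{def:double}. The two copies of $t_i$ correspond to the Drinfeld generators $h_{i,1}$ and $-h_{i,-1}$.
\item Formulas \eqref{eqn:cop} give a topological coproduct on $U_q(\dot{\fg})$. It extends the Drinfeld--Jimbo coproduct of $H$ and preserves $\CA\otimes\tH[\gamma^{\pm1}]$ and $\tH[\gamma^{\pm1}]\otimes\CA$.
\end{enumerate}
\end{theorem}

The two copies of $\CA$ are the top and bottom halves. Definition \eqref{eqn:A} has no wheel conditions, meaning no conditions in codimension two or more. By contrast, the left and right halves need conditions on three or more variables, and \cite{N1} imposes one condition for every composition of $k$.

In type $A$ we only treat the standard one-parameter algebra, while \cite{N1} allows the second parameter which exists in that type. We do not treat indefinite types.

\subsection{} Let us describe the closest earlier work. A super analogue of \cite{N1} was conjectured in \cite{GN}. Laurie (\cite{La}) constructed a symmetry between the horizontal and vertical directions in untwisted types, extending Miki's (\cite{Mi}), and used it to define a coproduct. Negu\c{t} (\cite{N4}) defined top and bottom halves, and a coproduct preserving them, for general quantum loop algebras with $\gamma=1$. Neither work describes these halves by an $R$--matrix, and we use neither.

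Our double is a completed version of Majid's double-bosonization (\cite{Ma}, see also \cite{BB}) of a quantum shuffle algebra in the sense of Rosso (\cite{Ro}). For Kac--Moody quantum groups, decompositions of this kind were studied in \cite{Gr}. In untwisted types, the finite-dimensional quotient of $M$ appears in \cite{BFKL}. Proposition \ref{prop:short} is modeled on the presentations of Yangians in \cite{Le,GNW}; other finite presentations of $U$ are given in \cite{Mi,La}. Section \ref{sec:wheels} adapts the slope filtration of \cite{N2}, and the duality between relations and wheel conditions of \cite{N3}.

\subsection{} The paper is organized as follows:
\begin{itemize}[leftmargin=*]
\item In Section \ref{sec:tor}, we show that the only relations of \textbf{vertical degree two} needed to define $U$ are $[h_{i,\pm1},h_{j,\pm1}]=0$.
\item In Section \ref{sec:adj}, we construct $M$ and prove \eqref{eqn:norm}. This is the \textbf{$R$--matrix} counterpart of those relations.
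\item In Section \ref{sec:double}, we construct the \textbf{double} and identify it with $U$.
\item In Section \ref{sec:wheels}, we show that the shuffle algebra is generated by $M$.
\end{itemize}

\subsection{} We work over $\BC$, with $q$ transcendental, and write $\{m\}=q^m-q^{-m}$. We write $d_{ij}=(\alpha_i,\alpha_j)$, with $d_{ii}$ even, and let $\delta$ be the minimal positive imaginary root. A root is long if it has maximal length. If $\alpha$ is long, then $\alpha+m\delta$ is a root if and only if $r|m$ (\cite[Proposition 6.3]{Kac}).

Since $\fg\neq A_1^{(1)}$, we have $d_{ij}\in\{0,-\frac12\max(d_{ii},d_{jj})\}$ for $i\neq j$. Hence:
\begin{equation}\label{eqn:inv}
\text{the matrix }\left(\{nd_{ij}\}\right)_{i,j\in I}\text{ is invertible for all }n\neq0
\end{equation}
because the diagonal term of its determinant has larger degree in $q$ than all the others. The $Q$--degree of $u$ is denoted by $|u|$, the flip of two tensor factors by $P$, and coproducts by $\Delta(h)=h_{(1)}\otimes h_{(2)}$.

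\section{Quantum toroidal algebras}\label{sec:tor}

\subsection{} The algebra $U$ has generators $e_{i,s},f_{i,s},h_{i,n},K_\beta$ (for $i\in I$, $s\in\BZ$, $n\neq0$, $\beta\in Q$) and an invertible central element $\gamma$. It is graded by $|e_{i,s}|=\alpha_i=-|f_{i,s}|$. The $K_\beta$ are multiplicative in $\beta$, and conjugation by $K_\beta$ scales degree $\alpha$ by $q^{(\alpha,\beta)}$. Write $K_i=K_{\alpha_i}$ and:
\begin{equation}\label{eqn:phi}
\sum_{n\geq0}\ph^\pm_{i,\pm n}w^n=K_i^{\pm1}\exp\Big(\pm\sum_{n>0}h_{i,\pm n}w^n\Big)
\end{equation}
with all other $\ph^\pm_{i,n}$ equal to $0$. The remaining relations are:
\begin{gather}
[h_{i,n},h_{j,m}]=\delta_{n,-m}\frac{\{nd_{ij}\}}n(\gamma^{2n}-\gamma^{-2n})\label{R1}\\
[h_{i,n},e_{j,s}]=\frac{\{nd_{ij}\}}n\gamma^{-|n|}e_{j,s+n},\qquad
[h_{i,n},f_{j,s}]=-\frac{\{nd_{ij}\}}n\gamma^{|n|}f_{j,s+n}\label{R2}\\
[e_{i,s},f_{j,s'}]=\delta_{ij}\left(\gamma^{s-s'}\ph^+_{i,s+s'}-\gamma^{s'-s}\ph^-_{i,s+s'}\right)\label{R3}\\
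e_{i,s+1}e_{j,s'}-q^{d_{ij}}e_{j,s'}e_{i,s+1}+e_{j,s'+1}e_{i,s}-q^{d_{ij}}e_{i,s}e_{j,s'+1}=0\label{R4}\\
\Sym_{s_1,\dots,s_m}\sum_{k=0}^m(-1)^k\binom mk_{q^{d_{ii}/2}}e_{i,s_1}\dots e_{i,s_k}e_{j,s}e_{i,s_{k+1}}\dots e_{i,s_m}=0\label{R5}
\end{gather}
In \eqref{R5} we take $i\neq j$ and $m=1-2d_{ij}/d_{ii}$. Relations \eqref{R4} and \eqref{R5} are also imposed on the $f$'s, with $q^{-1}$ in place of $q$.

The algebra $H$ is generated by $e_i,f_i,K_\beta$, with $[e_i,f_j]=\delta_{ij}(K_i-K_i^{-1})$ and the Serre relations. It maps to $U$ by $e_i\mapsto e_{i,0}$, $f_i\mapsto f_{i,0}$. Both algebras have an involutive automorphism:
$$
\omega:\quad e_{i,s}\leftrightarrow f_{i,-s},\quad h_{i,n}\mapsto-h_{i,-n},\quad K_\beta\mapsto K_{-\beta},\quad\gamma\mapsto\gamma^{-1}
$$

\subsection{} Let $U^+$ and $U^-$ be generated by the $e$'s and the $f$'s, respectively. Consider:
$$
Z=\BC[K_\delta^{\pm1},\gamma^{\pm1}]\ \subset\ \BT=\BC[K_\beta,\gamma^{\pm1}]_{\beta\in Q}\ \subset\ U^0=\BT\langle h_{i,n}\rangle
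$$
Set $U^\geq=U^0U^+$ and $U^\leq=\omega(U^\geq)$. The right half maps to the Feigin--Odesskii shuffle algebra by:
$$
\Upsilon(e_{i_1,s_1}\dots e_{i_k,s_k})=\Sym\Big[w_1^{s_1}\dots w_k^{s_k}\prod_{a<b}\zeta_{i_ai_b}\Big(\frac{w_a}{w_b}\Big)\Big],\qquad\zeta_{ij}(x)=\frac{x-q^{-d_{ij}}}{x-1}
$$
Here $w_a$ has color $i_a$, and we symmetrize in the variables of each color.

\begin{theorem}[{\cite[Example 2.9]{HN}, \cite[Theorem 3.2]{He}}]\label{thm:known}
The map $\Upsilon$ is injective. Multiplication gives $U\cong U^-\otimes U^0\otimes U^+$, and the ordered monomials in the $h_{i,n}$ form a $\BT$--basis of $U^0$.
\end{theorem}

The first statement does not involve $\gamma$, and it implies the second for any $\gamma$. Indeed, for any polynomial $\xi$ in the $e$'s, relations \eqref{R2} and \eqref{R3} give:
\begin{equation}\label{eqn:comm}
[\xi,f_{i,s}]=\sum_{n\geq0}\left(\gamma^{n-2s}\ph^+_{i,n}\,\partial^+_{s-n}\xi-\gamma^{n+2s}\ph^-_{i,-n}\,\partial^-_{s+n}\xi\right)
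\end{equation}
Here $\Upsilon(\partial_m^\pm\xi)$ is the coefficient of $w^{-m}$ in the expansion of $\Upsilon(\xi)/\prod_b\zeta_{ii_b}(w/w_b)$ at $w^{\mp1}=0$, where $w$ is one variable of color $i$ and $w_b$ runs over the other variables. So the kernel of $\Upsilon$ on the free algebra is stable under commutators with the $f$'s, which is what the triangular decomposition requires.

By Theorem \ref{thm:known}, $U^+_\beta$ is a torsion-free module over the ring $\Lambda_\beta$ of color-symmetric Laurent polynomials. By \eqref{eqn:inv} and \eqref{R2}, suitable combinations of the operators $\ad h_{i,n}$ act as multiplication by the $n$--th power sum of any one color. The same holds for $U^-$. Any given element of $U^0$ commutes with $h_{i,n}$ for $|n|$ large, so:
\begin{equation}\label{eqn:center}
\text{every central element of }U\text{ lies in }U^0
\end{equation}

\begin{lemma}\label{lem:ideal}
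If $J\subset U$ is a $Q$--graded ideal with $J\cap\BT=0$, then $J\cap U^\geq=0$.
\end{lemma}

\begin{proof}
Suppose that $0\neq\xi\in J\cap U^0U^+_\beta$.

\emph{Step 1: removing the $h$'s.} In $k$ variables, the power sums $\mathsf p_n$ with $|n|\geq N$ generate all symmetric Laurent polynomials. Indeed, the monomial symmetric function with $k+1$ exponents $N',\dots,N',n-kN'$ vanishes, and for $N'$ large this expresses $\mathsf p_n$ through power sums of large index. Applying $\ad h_{i,n}$ with $|n|$ large, we conclude that $\Lambda_\beta\cdot\xi\subset J$.

Hence $J\cap U^0U_\beta^+$ is stable under applying any $\ad h_{i,n}$ to the factor $U^0$ alone. By \eqref{R1} and \eqref{eqn:inv}, these operators give nonzero multiples of all the partial derivatives $\partial/\partial h_{j,m}$. So we may replace $\xi$ by a nonzero element of $J\cap\BT U^+_\beta$, without introducing any new $K_\mu$.

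\emph{Step 2: removing the $K$'s.} Write $\xi=\sum K_\mu\xi_\mu$ with $\xi_\mu\in ZU^+_\beta$, where $\mu$ runs over representatives of $Q/\BZ\delta$. Suppose that $\xi_{\mu}$ and $\xi_\nu$ are both nonzero, and choose $i$ with $(\mu-\nu,\alpha_i)\neq0$. Define $a_m,a'_m\in\Lambda_\beta$ by:
$$
\sum a_mw^m=\prod_b(w-q^{d_{ii_b}}w_b),\qquad\sum a'_mw^m=\prod_b(q^{d_{ii_b}}w-w_b)
$$
By \eqref{R4}, for any $\xi'\in ZU^+_\beta$ we have:
$$
E_s(\xi'):=\sum_me_{i,s+m}(a_m\xi')=\sum_m(a'_m\xi')e_{i,s+m}
$$
If $\xi'\neq0$, then $\Upsilon(E_s(\xi'))$ is the symmetrization of $w^s$ times a nonzero function. It is nonzero for some $s$, by the Vandermonde determinant. For suitable $s$, the element:
$$
\sum_me_{i,s+m}(a_m\xi)-q^{-(\nu,\alpha_i)}\sum_m(a'_m\xi)e_{i,s+m}=\sum_{\mu'}\left(q^{-(\mu',\alpha_i)}-q^{-(\nu,\alpha_i)}\right)K_{\mu'}E_s(\xi_{\mu'})
$$
of $J$ is therefore nonzero and has fewer summands than $\xi$. Repeating this, and enlarging $\beta$, we may assume that $\xi\in ZU^+_\beta$.

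\emph{Step 3: lowering $\beta$.} Suppose that $\alpha_i$ occurs in $\beta$. For $s\gg0$, the $\ph^-$ terms of \eqref{eqn:comm} vanish and the $\ph^+$ terms do not. Step 1 turns $K_i^{-1}[\xi,f_{i,s}]$ into a nonzero element of $J\cap ZU^+_{\beta-\alpha_i}$. By induction $J\cap Z\neq0$, a contradiction.
\end{proof}

\subsection{}\label{sub:G} Let $G$ be the algebra generated over $H[\gamma^{\pm1}]$ by $h_{i,\pm1},e_{i,\pm1},f_{i,\pm1}$, with $\gamma$ central and the $K_\beta$ acting as above, subject only to:
\begin{itemize}[leftmargin=*]
\item \eqref{R1} for $n,m\in\{\pm1\}$, and \eqref{R2} for $n=\pm1$, $s\in\{0,-n\}$;
\item \eqref{R3} for $i=j$, $|s|+|s'|=1$, and \eqref{R4} for $s=s'\in\{0,-1\}$.
\end{itemize}
This list is symmetric under $\omega$.

\begin{proposition}\label{prop:short}
The natural map $G\to U$ is an isomorphism.
\end{proposition}

\begin{proof}
We define the missing generators in $G$ and prove the missing relations.

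\emph{Step 1.} Define $\varpi_j^\pm$ by $h_{i,\pm1}=\sum_j\{d_{ij}\}\varpi_j^\pm$. The derivations $D_i^\pm=\ad\varpi_i^\pm$ all commute. For $s\geq0$ put $e_{i,\pm s}=(\gamma D_i^\pm)^se_i$ and $f_{i,\pm s}=(-\gamma^{-1}D_i^\pm)^sf_i$. Then \eqref{R2} holds for $n=\pm1$ and all $s$. So $D_i^\pm$ shifts the modes at the vertex $i$ and kills those at other vertices. Applying these derivations gives \eqref{R3} and \eqref{R4} for all $i\neq j$.

\emph{Step 2.} The elements $\Pi_i(s,s')=\gamma^{s'-s}[e_{i,s},f_{i,s'}]$ are killed by $D_j^\pm$ for $j\neq i$, and:
\begin{align}
D_i^+\Pi_i(s,s')&=\Pi_i(s+1,s')-\Pi_i(s,s'+1)\label{eqn:D+}\\
D_i^-\Pi_i(s,s')&=\gamma^{-2}\Pi_i(s-1,s')-\gamma^2\Pi_i(s,s'-1)\label{eqn:D-}
\end{align}
Put $\ph^+_{i,0}=K_i$ and $\ph^+_{i,n}=\Pi_i(n,0)$ for $n>0$. Define $h_{i,n}$ for $n>0$ by the formal logarithm of \eqref{eqn:phi}, and put $h_{i,-n}=-\omega(h_{i,n})$. For $n\geq-1$ and $d=d_{ij}$, let:
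$$
T_{ji}(n,s)=\gamma\left(\ph^+_{j,n+1}e_{i,s}-q^de_{i,s}\ph^+_{j,n+1}\right)-q^d\ph^+_{j,n}e_{i,s+1}+e_{i,s+1}\ph^+_{j,n}
$$
The vanishing of all $T_{ji}(n,s)$ says that conjugation by $\sum\ph^+_{j,n}w^n$ acts on the $e_{i,s}$ as $\frac{q^d-x}{1-q^dx}$, where $x$ is $\gamma^{-1}w$ times the shift $s\mapsto s+1$. Taking logarithms, this is the formula for $[h_{j,n},e_{i,s}]$ in \eqref{R2}, for all $n>0$. This argument does not require the $\ph^+_{j,n}$ to commute.

For $i\neq j$, the commutator of \eqref{R4} with $f_{j,0}$ gives $T_{ji}(n,s)=0$. In the same way, the elements $h'_{j,n}$ defined using $\Pi_j(0,n)$ in place of $\Pi_j(n,0)$ satisfy the formula for $[h_{j,n},f_{i,s}]$, for $i\neq j$ and $n>0$.

\emph{Step 3.} We claim that $\Pi_i(s,s')=\ph^+_{i,s+s'}$ whenever $s,s'\geq0$ and $s+s'>0$. This is given for $s+s'=1$. It follows for $s+s'=2$ from \eqref{eqn:D+} and $[h_{i,1},h_{j,1}]=0$. Assume it for $s+s'\leq n$, where $n\geq2$. Then $h'_{j,n}=h_{j,n}$, the derivation $D_j^+$ kills $\ph^+_{j,m}$ for $m<n$, and:
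$$
\Gamma_i:=D_i^+\ph^+_{i,n}=\Pi_i(s+1,s')-\Pi_i(s,s'+1)\qquad\text{whenever }s,s'\geq0,\ s+s'=n
$$
Let $j$ be adjacent to $i$ and $d=d_{ij}$. We compute $[h_{j,n},\ph^+_{i,1}]$ in two ways. From $\ph^+_{i,1}=\Pi_i(1,0)$ and Step 2, it equals:
$$
\frac{\{nd\}}n\Big(\Pi_i(n+1,0)-\Pi_i(1,n)\Big)=\{nd\}\Gamma_i
$$
From $\ph^+_{i,1}=K_ih_{i,1}$, it equals $-\{d\}K_iD_j^+h_{j,n}=-\{d\}K_iK_j^{-1}\Gamma_j$. The same holds with $i$ and $j$ exchanged. Since $\{nd\}^2\neq\{d\}^2$, we get $\Gamma_i=0$, which completes the induction.

\emph{Step 4.} By Step 3 and \eqref{eqn:D-} (or \eqref{R1}, if $n=1$), we have $D_i^+\ph^+_{i,n}=0$ and $D_i^-\ph^+_{i,n}=(\gamma^{-2}-\gamma^2)\ph^+_{i,n-1}$. For $s+s'\geq0$, relation \eqref{R3} predicts that $\Pi_i(s,s')$ equals $\ph^+_{i,s+s'}$ if $s+s'>0$, and $K_i-\gamma^{-4s}K_i^{-1}$ if $s+s'=0$. The predicted values satisfy \eqref{eqn:D-} for $s+s'\geq1$, and they are correct for $s,s'\geq0$. Solving \eqref{eqn:D-} for either term on its right-hand side, and inducting on $-\min(s,s')$, we obtain \eqref{R3} for $s+s'\geq0$. Applying $\omega$ gives the rest of \eqref{R3}, as well as \eqref{R2} for $i\neq j$ and $n<0$.

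\emph{Step 5.} Relation \eqref{R4} for $i=j$ asserts that a certain linear map, from symmetric Laurent polynomials in two variables to $G$, is zero. Its kernel contains $1$. It is also stable under multiplication by all power sums, as we see by applying $\ad h_{l,n}$ with $l$ adjacent to $i$. So the relation holds.

The commutator of this relation, for $s=s'=n\geq0$, with $f_{i,0}$ gives $T_{ii}(n,n)=0$. Moreover $T_{ii}(-1,s)=0$ and:
$$
\gamma D_i^+T_{ii}(n,s)=T_{ii}(n,s+1),\quad\gamma D_i^-T_{ii}(n,s)=T_{ii}(n,s-1)+(\gamma^{-1}-\gamma^3)T_{ii}(n-1,s)
$$
So all $T_{ii}(n,s)$ vanish, by induction on $n$. The same argument applies to the $f$'s, and together with $\omega$ this proves \eqref{R2}.

For $n,m>0$, relations \eqref{R2} and \eqref{R3} now give $[h_{i,n},\ph^+_{j,m}]=0$ and:
$$
[h_{i,-n},\ph^+_{j,m}]=\frac{\{nd_{ij}\}}n(\gamma^{-2n}-\gamma^{2n})\ph^+_{j,m-n}
$$
These formulas and their images under $\omega$ are \eqref{R1}. Finally, \eqref{R5} follows from its zero mode case by the power sum argument above, using \eqref{eqn:inv}.
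\end{proof}

\section{The adjoint representation and its $R$--matrix}\label{sec:adj}

\subsection{} We make $H$ into a Hopf algebra, with antipode $S$, by:
$$
\Delta(e_i)=e_i\otimes1+K_i^{-1}\otimes e_i,\qquad\Delta(f_i)=f_i\otimes K_i+1\otimes f_i,\qquad\Delta(K_\beta)=K_\beta\otimes K_\beta
$$
Then $\omega$ reverses the coproduct, and $\rho=\omega S$ is an involutive anti-automorphism. The adjoint action $h\cdot\xi=h_{(1)}\xi S(h_{(2)})$ of $H$ on $U$ is given by:
$$
e_i\cdot\xi=e_i\xi-q^{-(\alpha_i,|\xi|)}\xi e_i,\qquad f_i\cdot\xi=[f_i,\xi]K_i^{-1}
$$
Consider the following elements of $U$:
\begin{equation}\label{eqn:txy}
t_i=h_{i,1},\qquad x_i=-\gamma^{-1}e_{i,1},\qquad y_i=\gamma f_{i,1}K_i^{-1}
\end{equation}
Relations \eqref{R2} for $(n,s)=(1,0)$, \eqref{R3} for $\{s,s'\}=\{0,1\}$, and \eqref{R4} for $s=s'=0$ are equivalent to:
\begin{gather}
e_j\cdot t_i=\{d_{ij}\}x_j,\qquad f_j\cdot t_i=\{d_{ij}\}y_j,\qquad f_i\cdot x_j=e_i\cdot y_j=\delta_{ij}t_i\label{eqn:local}\\
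e_i\cdot x_j+e_j\cdot x_i=0=f_i\cdot y_j+f_j\cdot y_i\label{eqn:local2}
\end{gather}
Let $M^U\subset U$ be the submodule generated by the $t_i$. If $H^+$ and $H^-$ are generated by the $e_i$ and the $f_i$, then \eqref{eqn:local} implies:
\begin{equation}\label{eqn:tri}
M^U=\sum_iH^-y_i\ \oplus\ \bigoplus_i\BC t_i\ \oplus\ \sum_iH^+x_i
\end{equation}
Let $M$ be the quotient of $M^U$ by its largest graded submodule with no degree $0$ part. We will see in Section \ref{sec:double} that this submodule is zero. Graded modules are always assumed to have $K_\beta$ acting on degree $\alpha$ by $q^{(\alpha,\beta)}$.

\begin{proposition}\label{prop:M}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $M$ is the unique graded simple $H$--module containing linearly independent vectors $t_i$ of degree $0$, and vectors $x_i,y_i$, that satisfy \eqref{eqn:local}.
\item $M$ is integrable. Every real root is a weight of multiplicity $1$, and all other weights lie in $\BZ\delta$.
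\item There is an involution $\eta$ of $M$ with $\eta(t_i)=t_i$ and $\eta(hu)=\omega(h)\eta(u)$. There is a nondegenerate symmetric form with $\langle t_i,t_j\rangle=\{d_{ij}\}$ and $\langle hu,v\rangle=\langle u,\rho(h)v\rangle$.
\item There is an $H$--linear automorphism $z$ of $M$ of degree $r\delta$, with adjoint $z^{-1}$. The module $M$ is free of finite rank over $\BC[z^{\pm1}]$.
\item $\CV_2$ is a simple $H\otimes\BC(z_1,z_2)$--module.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A nonzero graded submodule of $M$ meets $M_0$. By \eqref{eqn:inv} and \eqref{eqn:local}, it then contains some $t_j$, hence all of them since $I$ is connected. So $M$ is graded simple. Given another such module $M'$, the vectors $(t_i,t'_i)$ generate a submodule of $M\oplus M'$ of the shape \eqref{eqn:tri}. It contains neither summand, so it is the graph of an isomorphism.

(b) By \eqref{eqn:local2}, the generators $t_j$ are killed by $e_i^2$ and $f_i^2$. So $M$ is integrable, and its weight multiplicities are invariant under the Weyl group. By \eqref{eqn:tri}, every nonzero weight is positive or negative, $M_{\alpha_i}=\BC x_i$, and $M_{m\alpha_i}=0$ for $m\geq2$. Given a positive weight, apply simple reflections which lower its height. We end either at a simple root, or at some $\beta$ with $(\beta,\alpha_i)\leq0$ for all $i$, which forces $\beta\in\BZ\delta$. Negative weights are treated in the same way.

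(c) Apply (a) to two modules. The first is $M$ twisted by $\omega$, in which $x_i$ and $y_i$ trade places. The second is the graded dual of $M$, with $H$ acting through $\rho$. There, \eqref{eqn:local} is satisfied by the homogeneous functionals with $t'_i(t_j)=\{d_{ij}\}$, $x'_i(x_i)=-1$ and $y'_i(y_i)=-q^{-d_{ii}}$. The resulting form is symmetric because it is determined by its restriction to $M_0$.

(d) The Drinfeld presentation of $H$ (\cite{Be,Da}) gives $H/(K_\delta-1)=H^<H^\circ H^>$. Here $H^\circ$ is commutative and lies in degrees $\BZ\delta$, while $H^>$ and $H^<$ raise and lower weights modulo $\delta$. The highest weight of $M$ modulo $\delta$ is the class of a long root $\theta$. The corresponding subspace is $M^{\text{top}}=\bigoplus_kM_{\theta+kr\delta}$, with one-dimensional summands.

By the usual highest weight argument, $M^{\text{top}}$ is a graded simple $H^\circ$--module, and $M$ is the unique graded simple quotient of the module induced from it. Since $H^\circ$ is commutative, it acts on $M^{\text{top}}$ through a ring $\BC[z^{\pm1}]$ with $|z|=r\delta$. Multiplication by $z$ is an automorphism of $M^{\text{top}}$, so it extends to $M$. The product of $z$ with its adjoint is a scalar, which we make $1$ by rescaling $z$. The rank is finite by (b) and \eqref{eqn:tri}.

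(e) The finite-dimensional module $W=M/(z-1)M$ is simple as a $Q/r\delta\BZ$--graded module. Hence it is a direct sum of simple modules, which are twists of each other by characters of $\BZ/r\BZ$. They all have the same $K_\beta$--eigenvalues. Since a long root occurs in $W$ only once, $W$ is simple.

After adjoining an $r$--th root of $z$, the module $M$ becomes $W$ with a generic spectral parameter. Now we use the fact that a tensor product of two finite-dimensional simple modules is simple over the field of rational functions in their spectral parameters (\cite[Proposition 9.5]{Kas}).
\end{proof}

\subsection{} The universal $R$--matrix of $H$ (see \cite[Chapters 4 and 32]{Lu}) is $\CR=q^{-\bt}\Theta^{-1}$, where:
$$
\Theta=1+\sum_if_i\otimes e_i+\dots\ \in\ \prod_{\beta\geq0}H^-_{-\beta}\otimes H^+_\beta
$$
and $q^{\bt}$ acts as $K_\lambda\otimes1$ when the second factor has weight $\lambda$. It satisfies:
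\begin{equation}\label{eqn:univ}
\begin{gathered}
\CR\Delta=\Delta^{\text{op}}\CR,\qquad(\Delta\otimes1)\CR=\CR_{13}\CR_{23},\qquad(1\otimes\Delta)\CR=\CR_{13}\CR_{12}\\
(\omega\otimes\omega)\CR=(\rho\otimes\rho)\CR=\CR_{21},\qquad(\omega\otimes\rho)\CR_{21}=\CR^{-1}
\end{gathered}
\end{equation}
The operator $B_0=\CR_{21}P$ maps $M\otimes M$ to its completion in $z_1/z_2$. It commutes with $H$ and interchanges $z_1$ with $z_2$.

\begin{proposition}\label{prop:key}
There is a series $g(x)\in1+x\BC[[x]]$ such that $g(z_1/z_2)B_0$ acts as $-1$ on all of $\Lambda^2M_0$.
\end{proposition}

\begin{proof}
The involution $\tau=P(\eta\otimes\eta)$ commutes with $B_0$, because $(\omega\otimes\omega)\CR=\CR_{21}$. It also commutes with $z_1/z_2$, because $\eta z\eta$ is a multiple of $z^{-1}$. Identify $M_\beta\otimes M_{-\beta}$ with $M_\beta\otimes M_\beta$ by means of $1\otimes\eta$. Then $\tau$ becomes the flip, so:
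$$
B_0(\Lambda^2M_0)\subset\prod_{\beta\geq0}\Lambda^2M_\beta
$$
Real root spaces are one-dimensional, so only $\beta\in\BZ\delta$ can contribute.

Let $\varpi_i$ be the basis of $M_0$ with $e_l\varpi_i=\delta_{il}x_i$. Write $B_0(\varpi_i\wedge\varpi_j)=\sum_{m\geq0}\xi_m$, with $\xi_m\in\Lambda^2M_{m\delta}$. For $l\neq i,j$, the operator $\Delta(e_l)$ kills this sum. Separating weights gives:
\begin{equation}\label{eqn:killed}
(e_l\otimes1)\xi_m=0\qquad\forall\,l\neq i,j
\end{equation}
A vector of $M_{m\delta}$ which is killed by all the $e_l$ is invariant, by integrability, and hence is zero. Since $\dim M_{m\delta+\alpha_l}\leq1$, the common kernel of all but one of the $e_l$ has dimension at most $1$. Therefore:
\begin{equation}\label{eqn:principle}
\text{if }\xi\in\Lambda^2M_{m\delta}\text{ is killed by all but one of the }e_l\otimes1,\text{ then }\xi=0
\end{equation}

Start with a pair $\{i,j\}$ in which $\alpha_j$ is long. If $r\nmid m$, then $e_j$ kills $M_{m\delta}$, so $\xi_m=0$ by \eqref{eqn:killed} and \eqref{eqn:principle}. If $m=kr$, then $M_{m\delta}=z^kM_0$, and \eqref{eqn:killed} shows that $\xi_m$ is a multiple of $(z_1/z_2)^k\,\varpi_i\wedge\varpi_j$. Since $\xi_0=-\varpi_i\wedge\varpi_j$, there is a series $g$ as in the statement for which:
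$$
\varepsilon_{ij}:=\Big(g(z_1/z_2)B_0+1\Big)(\varpi_i\wedge\varpi_j)
$$
vanishes for this one pair. Fix this $g$. For any pair $\{i,j\}$, the components of $\varepsilon_{ij}$ lie in $\Lambda^2M_{m\delta}$ and satisfy \eqref{eqn:killed}.

Now let $i,j,l$ be distinct, with $i$ adjacent to $l$, and suppose that $\varepsilon_{lj}=0$. By \eqref{eqn:local2}:
$$
\Delta(e_le_i)(\varpi_i\wedge\varpi_j)=(e_lx_i)\otimes\varpi_j-\varpi_j\otimes(e_lx_i)=-\Delta(e_ie_l)(\varpi_l\wedge\varpi_j)
$$
Hence $\Delta(e_le_i)\varepsilon_{ij}=0$. Separating weights, $e_le_i\otimes1$ kills every component of $\varepsilon_{ij}$. But $e_l$ is injective on $M_{m\delta+\alpha_i}$, because $(\alpha_i,\alpha_l)<0$. So $e_i\otimes1$ kills every component, and \eqref{eqn:principle} gives $\varepsilon_{ij}=0$. Since $I$ is connected, such moves link any two unordered pairs of vertices.
\end{proof}

\begin{corollary}\label{cor:R}
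The operator $B^+=g(z_1/z_2)B_0$ is the expansion of an operator $\cR$ on $\CV_2$, which is characterized as in \eqref{eqn:norm}. It satisfies $\cR^2=1$ and the braid relation. Moreover, $B^+$ is self-adjoint.
\end{corollary}

\begin{proof}
The operator $B^+$ acts as $-1$ on $H\cdot\Lambda^2M_0$, and this subspace spans $\CV_2$ over $\BC(z_1,z_2)$ by Proposition \ref{prop:M}(e). Since $B^+$ interchanges $z_1$ with $z_2$, this gives rationality, uniqueness and $\cR^2=1$. The last two claims hold for $B_0$ by \eqref{eqn:univ}, and the scalar factor affects neither of them.
\end{proof}

\section{The double shuffle algebra}\label{sec:double}

\subsection{} The maps $\Sym=\sum_{\sigma\in S(k)}\cR_\sigma:M^{\otimes k}\to\CV_k$ send the product of the tensor algebra $T(M)$ to the shuffle product \eqref{eqn:shuffle}. Let $\CI$ be their kernel and $\CN\cong T(M)/\CI$ their image. In this Section we prove Theorem \ref{thm:main} with $\CN$ in place of $\CA$.

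\subsection{}\label{sub:L} Write $g(x)=\exp(\sum_{k>0}\kappa_kx^k)$ and $c=K_{r\delta}$. The Hopf algebra $\tH$ is obtained by adjoining to $H$ elements $p_{\pm k}$ of degree $\pm kr\delta$, for all $k>0$. They commute with $H$ and with each other, except that:
$$
[p_k,p_{-k}]=\kappa_k(c^{-k}-c^k)
$$
We set $\omega(p_{\pm k})=-p_{\mp k}$ and:
$$
\Delta(p_k)=p_k\otimes1+c^{-k}\otimes p_k,\qquad\Delta(p_{-k})=p_{-k}\otimes c^k+1\otimes p_{-k}
$$
Let $p_{\pm k}$ act on $M$ as $\kappa_kz^{\pm k}$. The form on $M$ is still contravariant for $\rho=\omega S$. The $p_{\pm k}$ act on tensor powers of $M$ by multiples of power sums, so $\Sym$ commutes with $\tH$. Consider the following formal sums in $\tH\otimes\operatorname{End}(M)$:
$$
L^+=q^{-\bt}\exp\Big(\sum_{k>0}p_k\otimes z^{-k}\Big)\Theta_{21}^{-1},\qquad L^-=\Theta\exp\Big(-\sum_{k>0}p_{-k}\otimes z^k\Big)q^{\bt}
$$
Let $\{v_a\}$ and $\{v^a\}$ be dual homogeneous bases of $M$, and define $L^\pm(u,v)\in\tH$ by $L^\pm(1\otimes u)=\sum_aL^\pm(u,v^a)\otimes v_a$. The element $L^\pm(u,v)$ has degree $|u|-|v|$, and it vanishes unless $\pm(|u|-|v|)\geq0$.

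\begin{lemma}\label{lem:L}
For all $h\in\tH$ and $u,v\in M$, we have:
\begin{gather}
L^\pm(h_{(1)}u,v)h_{(2)}=h_{(1)}L^\pm(u,\rho(h_{(2)})v)\label{L1}\\
\Delta L^\pm(u,v)=\sum_aL^\pm(u,v^a)\otimes L^\pm(v_a,v),\qquad\omega L^+(u,v)=L^-(v,u)\label{L2}
\end{gather}
On $M\otimes M$, the operators $B^\pm=L^\pm P$ are the expansions of $\cR$ in $(z_1/z_2)^{\pm1}$, and $B^-B^+=1$.
\end{lemma}

\begin{proof}
Formula \eqref{L1} says that $\Delta(h)L^\pm=L^\pm\Delta^{\text{op}}(h)$. Without the exponentials, $L^+$ and $L^-$ are $\CR_{21}$ and $\CR^{-1}$, and then \eqref{L1} for $h\in H$ and \eqref{L2} follow from \eqref{eqn:univ}. The exponentials commute with $H\otimes H$, and $q^{\bt}(1\otimes z)=(c\otimes z)q^{\bt}$. The latter identity produces exactly the powers of $c$ in $\Delta(p_{\pm k})$, so these formulas remain true.

For $h=p_k$, let $E$ be the exponential in $L^-$. Then:
$$
(p_k\otimes1+\kappa_kc^{-k}\otimes z^k)Eq^{\bt}=E(p_k\otimes1+\kappa_kc^k\otimes z^k)q^{\bt}=Eq^{\bt}(p_k\otimes1+1\otimes\kappa_kz^k)
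$$
This is \eqref{L1} for $L^-$ and $p_k$. The case of $L^+$ and $p_{-k}$ is symmetric. In the two remaining cases, $h$ commutes with the exponential.

On $M\otimes M$ we have $L^+=g(z_1/z_2)\CR_{21}$ and $L^-=g(z_2/z_1)^{-1}\CR^{-1}$. Hence $B^-=P(L^+)^{-1}$, and the last claims follow from $\cR^2=1$.
\end{proof}

\begin{definition}\label{def:double}
Let $\CF$ be the algebra generated by $\tH$, an invertible central element $\gamma$, and symbols $X(u),Y(u)$ which are linear in $u\in M$, subject to:
\begin{gather}
hX(u)=X(h_{(1)}u)h_{(2)},\qquad Y(v)h=h_{(1)}Y(\rho(h_{(2)})v)\qquad\forall\,h\in\tH\label{D1}\\
[X(u),Y(v)]=\gamma^{-2}L^+(u,v)-\gamma^2L^-(u,v)\label{D2}
\end{gather}
Extend $X$ and $Y$ multiplicatively to $T(M)$. The \textbf{double} $\CD$ is the quotient of $\CF$ by $X(\CI)$ and $Y(\CI)$.
\end{definition}

By \eqref{L2}, $\omega$ extends to an involution of $\CF$ which exchanges $X(u)$ and $Y(u)$. Let $\CI'$ be the ideal of $T(M)$ generated by $\tH\cdot\Lambda^2M_0$, and let $\CD'$ be the quotient of $\CF$ by $X(\CI')$ and $Y(\CI')$. By \eqref{eqn:norm} we have $\CI'\subset\CI$, so $\CD'$ surjects onto $\CD$.

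\begin{proposition}\label{prop:tri}
Multiplication gives isomorphisms of vector spaces:
$$
\CD\cong T(M)/\CI\otimes\tH[\gamma^{\pm1}]\otimes T(M)/\CI,\qquad\CD'\cong T(M)/\CI'\otimes\tH[\gamma^{\pm1}]\otimes T(M)/\CI'
$$
\end{proposition}

\begin{proof}
Use \eqref{D1} and \eqref{D2} to move the $X$'s to the left and the $Y$'s to the right. The only nontrivial ambiguity is $Y(v)hX(u)$, and it is resolved by \eqref{L1}. By the diamond lemma, $\CF\cong T(M)\otimes\tH[\gamma^{\pm1}]\otimes T(M)$.

The ideals $\CI$ and $\CI'$ are $\tH$--stable. In view of $\omega$, it remains to show that $[X(\CI),Y(v)]\subset X(\CI)\tH[\gamma^{\pm1}]$, and the same for $\CI'$. By \eqref{D1} and \eqref{L2}:
\begin{equation}\label{eqn:move}
L^\pm(u,v)X(u')=\big(X\otimes L^\pm(-,v)\big)B^\pm(u\otimes u')
\end{equation}
So for $\xi\in M^{\otimes k}$ we have:
$$
[X(\xi),Y(v)]=\sum_\pm\pm\gamma^{\mp2}\big(X\otimes L^\pm(-,v)\big)\Big(\sum_{a=1}^kB^\pm_{k-1}\dots B^\pm_a\,\xi\Big)
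$$
where $X$ is applied to the first $k-1$ tensor factors. The inner sum is the expansion of $\xi'=\sum_a\cR_{k-1}\dots\cR_a\xi$ at $z_k^{\mp1}=0$. Since $\Sym\xi=(\Sym\otimes1)\xi'$, if $\xi\in\CI$ then every coefficient of either expansion lies in $\CI\otimes M$. This proves the claim for $\CI$. Since $\CI\cap M=0$, it also shows that $X(\CI\cap M^{\otimes2})$ commutes with $Y(v)$, which proves the claim for $\CI'$.
\end{proof}

\subsection{} Guided by \eqref{eqn:txy}, consider the assignments:
$$
h_{i,1}\mapsto X(t_i),\qquad e_{i,1}\mapsto-\gamma X(x_i),\qquad f_{i,1}\mapsto\gamma^{-1}X(y_i)K_i
$$
together with their images under $\omega$. We claim that they satisfy the relations of Subsection \ref{sub:G} in $\CD'$. Up to $\omega$, there are three kinds of relations. Those of vertical degree $1$ are \eqref{eqn:local} and \eqref{eqn:local2}. The relation $[h_{i,1},h_{j,1}]=0$ holds by the definition of $\CI'$. Finally, \eqref{R1} for $(n,m)=(1,-1)$ and \eqref{R2} for $(n,s)=(-1,1)$ are the following cases of \eqref{D2}:
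\begin{gather*}
[X(t_i),Y(t_j)]=\{d_{ij}\}(\gamma^{-2}-\gamma^2)\\
[X(x_j),Y(t_i)]=-\{d_{ij}\}\gamma^{-2}e_j,\qquad[X(y_j),Y(t_i)]=-\{d_{ij}\}\gamma^2f_jK_j^{-1}
\end{gather*}
By Proposition \ref{prop:short}, we obtain homomorphisms $\Psi':U\to\CD'$ and $\Psi:U\to\CD$. They commute with $\omega$ and are the identity on $H[\gamma^{\pm1}]$.

\begin{theorem}\label{thm:iso}
Both $\Psi$ and $\Psi'$ are isomorphisms. In particular $\CI=\CI'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tri}, $\Psi$ is injective on $\BT$. By Lemma \ref{lem:ideal}, it is injective on $U^\geq$ and on $U^\leq$. So an identity in $U$ whose two sides lie in one of these subalgebras can be checked in $\CD$. We use this principle to construct an inverse.

\emph{Step 1: generators.} By \eqref{eqn:tri}, a homogeneous $u\in M^U$ lies in $U^+[\gamma^{\pm1}]$ if $|u|>0$, and in $U^0$ if $|u|=0$. It lies in $U^-[\gamma^{\pm1}]K_{|u|}$ if $|u|<0$. Since $\Psi$ is $H$--equivariant, it sends $u$ to $X(\bar u)$, where $\bar u$ is the class of $u$ in $M$. By the principle, $M^U=M$. We write $X(u)\in U$ for the element $u$, and $Y(u)=\omega X(u)$. These elements satisfy \eqref{D1} for $h\in H$.

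Choose $t,t'\in M_0$ with $\langle t,t'\rangle=1$. For $k>0$, relation \eqref{D2} gives:
$$
[X(t),Y(z^{-k}t')]=\gamma^{-2}c^k\Big(p_k+\text{a polynomial in the }e_i\text{ and }p_1,\dots,p_{k-1}\Big)
$$
In $U$, the left-hand side lies in $ZU^+$. By induction, there are elements $\tp_k\in ZU^+$ of degree $kr\delta$ with $\Psi'(\tp_k)=p_k$. Put $\tp_{-k}=-\omega(\tp_k)$. In particular, $\Psi'$ is surjective.

\emph{Step 2: relations.} Let $k,l>0$. The commutators of $\tp_k$ with $e_i$, $f_i$ and $\tp_l$ lie in $U^\geq$, so they vanish. By $\omega$, the same holds for $\tp_{-k}$ and $\tp_{-l}$. Relation \eqref{D1} for $h=p_{\pm k}$ amounts to:
\begin{equation}\label{eqn:pX}
[\tp_k,X(u)]=\kappa_kX(z^ku),\qquad[\tp_{-k},X(u)]=\kappa_kX(z^{-k}u)c^k
\end{equation}
and the images of these formulas under $\omega$. Both sides are $H$--equivariant in $u$, so we may take $u\in M_0$. Then the first formula lies in $U^\geq$ and the second in $U^\leq$, so both hold.

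Let $\Xi(u,v)\in U$ be the difference between the two sides of \eqref{D2}, with $\tp$ in place of $p$. By \eqref{D1} and \eqref{L1}, we have $\Xi(h_{(1)}u,v)h_{(2)}=h_{(1)}\Xi(u,\rho(h_{(2)})v)$ for $h\in H$. So the vectors $u$ with $\Xi(u,-)=0$ form an $H$--submodule. It contains $M_0$, because $\Xi(t_i,v)$ lies in $U^\geq$ if $|v|\leq0$ and in $U^\leq$ if $|v|\geq0$. Hence \eqref{D2} holds.

The algebra $U$ is generated by $H[\gamma^{\pm1}]$ and the $X$'s and $Y$'s. By \eqref{eqn:pX}, the commutator $[\tp_k,\tp_{-l}]$ is therefore central. It lies in $U^0$ by \eqref{eqn:center}, so it has the required value. We have constructed a surjection $\Phi:\CF\to U$ such that $\Psi\Phi$ is the projection onto $\CD$.

\emph{Step 3: descent.} All the $\kappa_k$ are nonzero. Otherwise $\tp_k$ would be a nonzero central element of nonzero degree, contradicting \eqref{eqn:center}. By \eqref{eqn:pX}, the kernel of $\Phi X$ on $M^{\otimes k}$ is then stable under all power sums in $z_1,\dots,z_k$, and hence under $(z_1\dots z_k)^{-1}$.

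Let $\xi\in\CI\cap M^{\otimes k}$. For $N$ large, $(z_1\dots z_k)^N\xi$ still lies in $\CI$, and all of its tensor factors have positive degree. Its image under $\Phi X$ lies in $U^\geq$, so it is zero by the principle. Hence $\Phi X(\xi)=0$, and likewise $\Phi Y(\xi)=0$. So $\Phi$ descends to a surjection $\CD\to U$ with $\Psi\Phi=\text{Id}$, and $\Psi$ is an isomorphism.

Since $\Psi$ factors through the surjection $\Psi'$, the map $\CD'\to\CD$ is an isomorphism too. Proposition \ref{prop:tri} then gives $\CI=\CI'$.
\end{proof}

\subsection{} Let $U\widehat{\otimes}U$ be spanned by the formal sums of tensors of a fixed total degree, in which the height of the first factor tends to $+\infty$.

\begin{proposition}\label{prop:cop}
The coproduct of $\tH$, the formula $\Delta(\gamma)=\gamma\otimes\gamma$ and:
\begin{equation}\label{eqn:cop}
\begin{aligned}
\Delta X(u)&=X(u)\otimes1+\sum_a\gamma^{-2}L^+(u,v^a)\otimes X(v_a)\\
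\Delta Y(v)&=1\otimes Y(v)+\sum_aY(v^a)\otimes\gamma^2L^-(v_a,v)
\end{aligned}
\end{equation}
define a coassociative homomorphism $U\to U\widehat{\otimes}U$.
\end{proposition}

\begin{proof}
We check the relations of $\CD'$. The two formulas are exchanged by $P(\omega\otimes\omega)$. Relation \eqref{D1} is preserved by \eqref{L1}, and coassociativity follows from \eqref{L2}.

In $[\Delta X(u),\Delta Y(v)]$, the two sums of \eqref{eqn:cop} commute with each other. Indeed, by \eqref{D1} and \eqref{eqn:move}, reversing their order inserts the operator $B^-B^+=1$. With the indices $a$ suppressed, the remaining terms are:
$$
(\gamma^{-2}L^+-\gamma^2L^-)\otimes\gamma^2L^-+\gamma^{-2}L^+\otimes(\gamma^{-2}L^+-\gamma^2L^-)=\Delta(\gamma^{-2}L^+-\gamma^2L^-)
$$
So \eqref{D2} is preserved.

Finally, let $\xi\in\Lambda^2M_0$ and expand $\Delta X(\xi)$. The terms with two $X$'s in the first factor give $X(\xi)\otimes1=0$. By \eqref{eqn:move}, the terms with one $X$ in each factor depend only on $(1+B^+)\xi=0$. By \eqref{eqn:univ}, the terms with two $X$'s in the second factor involve only $X(\xi')$, where $\xi'$ is a sum of elements of $H\cdot\xi$ times symmetric Laurent polynomials. Such $\xi'$ lie in $\CI$.
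\end{proof}

\section{The absence of wheel conditions}\label{sec:wheels}

\subsection{} It remains to compare $\CN$ with the explicit space $\CA$ of \eqref{eqn:A}. We grade $M$ by height, so that its graded pieces are finite-dimensional, and we write $\CN_{k,d}$ and $\CA_{k,d}$ for the pieces of total height $d$. Let $\iota$ denote expansion in the region $|z_1|\ll\dots\ll|z_k|$.

The operator $\cR$ is homogeneous, so its poles lie on divisors $z_1=\lambda z_2$. A reduced word for $\sigma$ writes $\cR_\sigma$ as the permutation $\sigma$ of the tensor factors, followed by one $R$--matrix for each inversion $a<b$ of $\sigma^{-1}$. Under $\iota$, this $R$--matrix becomes $L^+_{ab}$. It can only move height from the $b$--th factor to the $a$--th.

\begin{theorem}\label{thm:wheels}
We have $\CN=\CA$.
\end{theorem}

\begin{proof}
Write $\Sym=(1+\cR_a)\sum\cR_\sigma$, where the sum goes over those $\sigma$ for which $(a,a+1)$ is not an inversion of $\sigma^{-1}$. This shows that $\CN\subset\CA$. We prove the opposite inclusion by induction on $k$, the case $k\leq1$ being trivial. Fix $k$ and $d$.

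For $A\in\CA_{k,d}$, let $m_l(A)$ be the smallest total height of the first $l$ factors among the terms of $\iota A$. Let $\CA^{ss}\subset\CA_{k,d}$ be the subspace where $m_l\geq ld/k$ for all $l$, and let $\CN^{ss}=\CN\cap\CA^{ss}$. Let $\CJ\subset\CN_{k,d}$ be spanned by the products $A'*A''$ with $A'\in\CN_{l,d'}$, $A''\in\CN_{k-l,d-d'}$, $0<l<k$ and $d'<ld/k$.

\emph{Step 1: $\CA_{k,d}=\CA^{ss}+\CJ$.} Take $A\in\CA_{k,d}$ and suppose that $\nu=\min_{l>0}m_l(A)/l$ is less than $d/k$. Let $l<k$ be the largest index attaining the minimum.

Expand $A$ for $z_1,\dots,z_l\ll z_{l+1},\dots,z_k$. Let $\sum A'\otimes A''$ be the part in which the first $l$ factors have height $\nu l$, written with as few summands as possible. This expansion commutes with $\cR_a$ for $a\neq l$, and it creates no new poles in $z_a/z_{a+1}$. So $A'\in\CA_l=\CN_l$ and $A''\in\CA_{k-l}=\CN_{k-l}$. By the choice of $l$, we have $m_j(A')\geq\nu j$ and $m_j(A'')>\nu j$ for all $j>0$.

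Consider a summand of $A'*A''$ in \eqref{eqn:shuffle}. Its first $j$ positions are filled by the first $j'$ factors of $A'$ and the first $j''$ factors of $A''$, for some $j'+j''=j$. Their total height in any term of the expansion is at least $m_{j'}(A')+m_{j''}(A'')\geq\nu j$, with equality only if $j''=0$. For $j=l$ this forces the identity shuffle, and for $j>l$ it is impossible.

Hence $A-\sum A'*A''$ has $m_j\geq\nu j$ for all $j$, with strict inequality for $j\geq l$. Either $\nu$ has increased or $l$ has decreased. Since $\nu\in\frac1{k!}\BZ$, the process ends in $\CA^{ss}$. Intersecting with $\CN$, we also obtain $\CN_{k,d}=\CN^{ss}+\CJ$.

\emph{Step 2: $\CN^{ss}$ is finite-dimensional.} The elements of $\CN_k$ have a common denominator. On $\CN^{ss}$, the inequality $m_1\geq d/k$ bounds the order of the pole at $z_1=0$. Invariance under the finitely many operators $\cR_\sigma$ then bounds the order of the pole at every $z_a=0$. Since the total height is fixed, the numerators lie in a finite-dimensional space.

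\emph{Step 3: duality.} Consider the pairing $(\xi,A)\mapsto\langle\xi,\iota A\rangle$ between $M^{\otimes k}$ and $\CA_k$. No nonzero $A$ pairs trivially with every $\xi$. We claim that $\CI$ pairs trivially with $\CA_k$.

By Theorem \ref{thm:iso}, $\CI$ is generated in degree two. So we may assume that $\xi=\xi'\otimes\chi\otimes\xi''$, where $\chi$ sits in positions $a,a+1$ and $B^+\chi=-\chi$. Write $A=(1+\cR_a)C$ with $C\in\CO_aM^{\otimes k}$. Since $C$ has no poles in $z_a/z_{a+1}$, pairing $\iota C$ with $\xi'$ and $\xi''$ leaves a finite tensor $C'\in M\otimes M$. Then:
$$
\langle\xi,\iota A\rangle=\langle\chi,(1+B^+)C'\rangle=\langle(1+B^+)\chi,C'\rangle=0
$$
by Corollary \ref{cor:R}. Thus the pairing descends to $\CN_{k,d}\times\CA_{k,d}$.

For reasons of height, $\CJ$ pairs trivially with $\CA^{ss}$. So $\CA^{ss}$ embeds in the dual of $\CN_{k,d}/\CJ$, and Steps 1 and 2 give:
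$$
\dim\CA^{ss}\leq\dim\CN_{k,d}/\CJ\leq\dim\CN^{ss}<\infty
$$
Hence $\CA^{ss}=\CN^{ss}$, and Step 1 gives $\CA_{k,d}=\CN_{k,d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:wheels}, $\CA=\CN$. Parts (a) and (b) now follow from Theorem \ref{thm:iso} and Proposition \ref{prop:tri}, and part (c) from Proposition \ref{prop:cop}.
\end{proof}

\end{document}
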